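\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pp}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\curl}{\nabla^\perp\!\cdot}
\allowdisplaybreaks

\begin{document}
\title{VANISHING ANGULAR VISCOSITY FOR MICROPOLAR FLUIDS IN $\R^2_+$: A SHORT PROOF OF THE OPTIMAL RATE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study incompressible micropolar flow in the half-plane with no-slip boundary conditions and small angular viscosity $\e$. Wang and Zhang [arXiv:2508.18980] showed that the solution differs by $O(\e^{1/2})$ in $L^\infty$ from the limit solution plus a boundary layer in the angular velocity. Their proof rests on a second-order matched asymptotic expansion and four successive energy estimates. We prove their theorem using the leading profile alone. An explicit lifting, built by reflection, shows that one tangential derivative of the error controls the coupling between the two equations. The maximum principle and a weighted $L^4$ gradient estimate then give the rate directly. The size of the data and the length of the time interval are arbitrary.
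\end{abstract}

\bigbreak\noindent\textbf{Key Words:} Micropolar fluids; Boundary layer; Convergence rate; Maximal regularity.

\bigbreak\noindent\textbf{AMS Subject Classification 2020:} 35Q35; 35B25; 76A05; 76D10.

\section{Introduction}

In Eringen's theory of micropolar fluids \cite{Er}, each particle carries a spin in addition to its velocity. For planar motion the spin is a scalar $w$, coupled to the velocity $u$ and the pressure $p$ by
\begin{equation}\label{model}
\begin{cases}
\pp_tu+u\cdot\nabla u+\nabla p-(\mu+\zeta)\Delta u=-2\zeta\nabla^\perp w,\\
\pp_tw+u\cdot\nabla w+4\zeta w-\nu\Delta w=2\zeta\curl u,\\
\di u=0.
\end{cases}
\end{equation}
Here $\nabla^\perp=(-\pp_y,\pp_x)$, and $\mu,\zeta,\nu$ are the kinematic, micro-rotation and angular viscosities.

The existence theory for $\nu>0$ is presented in the book of \L ukaszewicz \cite{Lu}. For $\nu=0$, global regularity is due to Dong and Zhang \cite{DZ} in the plane and to Liu and Wang \cite{LW} in bounded domains. Chen, Xu and Zhang \cite{CXZ} considered limits in which $\zeta$ tends to zero together with $\nu$. When $\zeta>0$ stays fixed, the vorticity keeps generating spin at the wall, and a boundary layer of amplitude one appears in $w$. Wang and Zhang \cite{WZ} justified this layer in $L^\infty$ by matched asymptotic expansions, in the spirit of the work of Wang and Wen \cite{WW} on an Oldroyd-B model. Theirs is the only earlier proof known to us. The purpose of this paper is to obtain the same result without any higher-order profile.

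\subsection{Reformulation of the problem}

Fix $\zeta>0$ and $T>0$. As in \cite{WZ}, take $\mu=\nu=\e\in(0,1]$ and work in $\R^2_+=\{(x,y):y>0\}$:
\begin{equation}\label{visc}
\begin{cases}
\pp_tu+u\cdot\nabla u+\nabla p-(\e+\zeta)\Delta u=-2\zeta\nabla^\perp w,\qquad \di u=0,\\
\pp_tw+u\cdot\nabla w+4\zeta w-\e\Delta w=2\zeta\curl u,\\
(u,w)|_{t=0}=(u_0,w_0),\qquad (u,w)|_{y=0}=0.
\end{cases}
\end{equation}
The limit problem has no boundary condition for the spin:
\begin{equation}\label{limit}
\begin{cases}
\pp_tv+v\cdot\nabla v+\nabla p^0-\zeta\Delta v=-2\zeta\nabla^\perp m,\qquad \di v=0,\\
\pp_tm+v\cdot\nabla m+4\zeta m=2\zeta\curl v,\\
(v,m)|_{t=0}=(u_0,w_0),\qquad v|_{y=0}=0.
\end{cases}
\end{equation}
The boundary value of $m$ is cancelled by the finite-energy solution $\theta(x,z,t)$, $z>0$, of
\begin{equation}\label{layer}
\pp_t\theta=\pp_z^2\theta,\qquad \theta|_{t=0}=0,\qquad \theta(x,0,t)=-m(x,0,t).
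\end{equation}
The functions $v,m,\theta$ are called $u^{I,0},w^{I,0},w^{b,0}$ in \cite{WZ}.

\subsection*{Notation}
\begin{itemize}
\item Function spaces and integrals are over $\R^2_+$ unless another domain is shown. We write $\|\cdot\|_q$ for the $L^q$ norm, $L^q_TB=L^q(0,T;B)$, and $\|h\|_{L^1_yH^k_x}=\int_0^\infty\|h(\cdot,y)\|_{H^k(\R)}\dd y$.
\item $a\lesssim b$ means $a\le Cb$, where $C$ depends only on $\zeta$, $T$ and the norms in (H2) below.
\item $\delta=\sqrt\e$, \ $\Theta(x,y,t)=\theta(x,y/\delta,t)$, \ $\rho(y)=\min\{y+\delta,1\}$, \ and
\[
\|h\|_X=\|h\|_\infty+\|h\|_4+\|\pp_xh\|_4+\|\rho\,\pp_yh\|_4 .
\]
\item The following classes are used for both scalars and vectors:
\begin{align*}
\mathcal S&=\{h\in L^\infty_TH^2\cap L^2_TH^3:\ \pp_th\in L^\infty_TL^2\cap L^2_TH^1\},\\
\mathcal M_q&=\{h\in L^q_TW^{2,q}:\ \pp_th\in L^q_TL^q\}.
\end{align*}
\end{itemize}

\subsection{Main result}

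We compare solutions of \eqref{visc} and \eqref{limit} on $[0,T]$ with the following properties.
\begin{itemize}
\item[(H1)] $(u,w)\in\mathcal S$. No bound uniform in $\e$ is assumed.
\item[(H2)] $v,\ \pp_tv,\ m,\ \pp_tm,\ \pp_t^2m\in L^\infty_TH^5$.
\item[(H3)] $m(x,0,0)=\pp_tm(x,0,0)=0$ for all $x$.
\end{itemize}

\begin{theorem}\label{thm1}
Assume \textup{(H1)--(H3)}. There is a constant $C$, depending only on $\zeta$, $T$ and the norms in \textup{(H2)}, such that for all $\e\in(0,1]$
\[
\|u-v\|_{L^\infty_TL^\infty}\le C\e^{\frac12},\qquad
\Big\|w-m-\theta\Big(x,\frac{y}{\sqrt\e},t\Big)\Big\|_{L^\infty_TL^\infty}\le C\e^{\frac12}.
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm1} contains the main theorem of Wang and Zhang \cite[Theorem 1.5]{WZ}. That theorem concerns the strong solution of \eqref{visc}, whose class is exactly (H1), and the solution of \eqref{limit} with $H^{18}$ data, whose class is smaller than (H2). The two conditions in (H3) are among its compatibility assumptions. The existence of these solutions is the background well-posedness theory recalled in \cite[Propositions 1.1 and 1.3]{WZ}, and we do not reprove it. The proof of Theorem \ref{thm1} uses no result of \cite{WZ}.
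\end{remark}

Their second theorem \cite[Theorem 1.11]{WZ}, on the thickness of the layer, follows at once.

\begin{theorem}\label{thm2}
Assume \textup{(H1)--(H3)}, and let $d(\e)>0$ satisfy $\sqrt\e/d(\e)\to0$ as $\e\to0$. Then $(u-v,w-m)\to0$ uniformly on $\{y>d(\e),\ 0\le t\le T\}$. Moreover,
\[
\liminf_{\e\to0}\|(u-v,w-m)\|_{L^\infty_TL^\infty}>0
\]
if and only if $m|_{y=0}$ is not identically zero.
\end{theorem}

\subsection{Main ideas}

In \cite{WZ} the error is estimated in $L^2$-based norms, and powers of $\e$ are lost on the way to $L^\infty$. The higher-order profiles compensate for this loss. We estimate $W=w-m-\Theta$ directly in the norm $X$, where nothing is lost.

The function $W$ solves a drift-diffusion equation whose main source is a multiple of
\[
G=\curl(u-v)-\frac{2\zeta}{\zeta+\e}\,(w-m).
\]
Each of the two terms has size one in the layer. To exhibit their cancellation we construct an operator $K$ such that $Kh$ is divergence free, vanishes at the wall, and has vorticity $h+Sh$. Its key property is that $Sh$ is bounded in $W^{1,4}$ by the $L^4$ norms of $h$ and $\pp_xh$ alone. After a multiple of $K(w-m)$ is subtracted from $u-v$, the usual Stokes estimate bounds $G$ in $W^{1,4}\subset L^\infty$. The maximum principle then bounds $W$. The estimate of $\pp_xW$ involves $\pp_yW$ only with a coefficient that vanishes at the wall, so it is enough to control $\rho\,\pp_yW$.

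Several ingredients have earlier sources. The combination of vorticity and spin in $G$ comes from Dong and Zhang \cite{DZ}. The closest method is that of Liu and Wang \cite{LW} for $\nu=0$. They subtract from $u$ a stationary Stokes flow driven by $\nabla^\perp w$, apply maximal regularity to the remainder, and estimate $w$ in $W^{1,4}$. That norm is unbounded in the presence of a layer, which is why we need the tangential estimate for $S$ and the weight $\rho$. The reflection defining $K$ is the classical one of Hestenes \cite{He}. Weighted normal derivatives are a standard tool for boundary layers; see for instance \cite{MR}. Hardy's inequality is applied to the normal velocity as in \cite{WZ}.

Section \ref{sec2} states the linear tools. Section \ref{sec3} treats the profile and the operator $K$, and derives the error equations. Section \ref{sec4} proves the theorems.

\section{Preliminaries}\label{sec2}

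We use the Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\|h\|_4\lesssim\|h\|_2^{1/2}\|h\|_{H^1}^{1/2},\qquad
\|h\|_\infty\lesssim\|h\|_4^{1/2}\|h\|_{W^{1,4}}^{1/2}.
\end{equation}
The first shows that $\mathcal S\subset\mathcal M_2\cap\mathcal M_4$. The Leibniz rule and the second give
\begin{equation}\label{alg}
\|h_1h_2\|_X\le\|h_1\|_X\|h_2\|_X,\qquad \|h\|_X\lesssim\|h\|_{W^{1,4}}.
\end{equation}
Every divergence-free field $V$ satisfies
\begin{equation}\label{divcurl}
\Delta V=\nabla^\perp(\curl V),\qquad \pp_yV=(\pp_xV_2-\curl V,\ -\pp_xV_1).
\end{equation}

\begin{lemma}
If $h|_{y=0}=0$, then
\begin{gather}
\|h/\rho\|_q\lesssim\|h\|_q+\|\pp_yh\|_q\qquad(q=4,\infty),\label{hardy}\\
\|h/\rho\|_\infty\lesssim\delta^{-1/2}\|h\|_{W^{1,4}}.\label{morrey}
\end{gather}
\end{lemma}

\begin{proof}
Since $\rho\ge\min\{y,1\}$, \eqref{hardy} follows from Hardy's inequality $\|h/y\|_q\lesssim\|\pp_yh\|_q$. The embedding $W^{1,4}\subset C^{1/2}$ gives $|h|\lesssim\rho^{1/2}\|h\|_{W^{1,4}}$. This implies \eqref{morrey} because $\rho\ge\delta$.
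\end{proof}

We quote two classical linear results. The first is that $1-\Delta$ is an isomorphism from $W^{2,4}(\R^2)$ onto $L^4(\R^2)$ \cite[Chapter V]{St}. The second is maximal regularity in a half-space, for the heat equation \cite[Chapter IV]{LSU} and for the Stokes system \cite{GS,DHP}.

\begin{proposition}\label{maxreg}
Let $q\in\{2,4\}$, $\kappa>0$ and $h\in L^q_TL^q$. Let $g\in\mathcal M_q$ vanish at $t=0$ and at $y=0$, and suppose that either
\[
\pp_tg-\kappa\Delta g=h,\qquad\text{or}\qquad \pp_tg-\kappa\Delta g+\nabla P=h,\quad\di g=0.
\]
Then for $0\le t\le T$, with $C$ depending only on $T$,
\begin{equation}\label{MR1}
\int_0^t\big(\|\pp_tg\|_q^q+\kappa^q\|\nabla^2g\|_q^q\big)\dd s\le C\int_0^t\|h\|_q^q\dd s.
\end{equation}
With $C$ depending also on a positive lower bound for $\kappa$,
\begin{equation}\label{MR2}
\|g(t)\|_{W^{1,q}}^q+\int_0^t\|g\|_{W^{2,q}}^q\dd s\le C\int_0^t\|h\|_q^q\dd s.
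\end{equation}
\end{proposition}

\begin{remark}
The usual statement is \eqref{MR1} with $\kappa=1$ and $t=T$. A dilation of $(x,y)$ gives every $\kappa$ with the same constant, and replacing $h$ by zero after time $t$ gives every $t$. Estimate \eqref{MR2} then follows from $g(t)=\int_0^t\pp_tg\dd s$ and the trace embedding $\mathcal M_q\subset C([0,T];W^{1,q})$, valid for $q\ge2$.
\end{remark}

\section{Construction of an approximate solution}\label{sec3}

From now on (H1)--(H3) are in force. Estimates at a fixed time hold for almost every $t\in[0,T]$, uniformly in $t$.

\subsection{Regularity of the boundary layer profile}

\begin{lemma}\label{lemtheta}
The solution of \eqref{layer} satisfies
\begin{equation}\label{decay}
\|\pp_z^j\theta(\cdot,z,t)\|_{H^4(\R)}\lesssim e^{-z}\qquad(0\le j\le3).
\end{equation}
Moreover $\Theta\in\mathcal S$, and
\begin{gather}
\|h\|_{L^1_yH^3_x}+\|\rho h\|_4\lesssim\delta\qquad\text{for }h=\Theta,\ \pp_x\Theta,\ \pp_t\Theta,\label{thin}\\
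\|(\Theta,\ \pp_x\Theta,\ \pp_x^2\Theta,\ \rho\,\pp_y\Theta)\|_X\lesssim1,\qquad
\|v\cdot\nabla\Theta\|_X\lesssim\delta.\label{thetaX}
\end{gather}
\end{lemma}

\begin{proof}
Let $\beta=m|_{y=0}$. By (H2) and the trace theorem, $\pp_t\beta$ and $\pp_t^2\beta$ are bounded in $H^4(\R)$. The function $k(z,s)=\operatorname{erfc}\big(z/(2\sqrt s)\big)$ solves the heat equation with boundary value $1$ and initial value $0$. Duhamel's formula and (H3) give
\[
\theta=-\int_0^tk(z,s)\,\pp_t\beta(x,t-s)\dd s,\qquad
\pp_z^2\theta=\pp_t\theta=-\int_0^tk(z,s)\,\pp_t^2\beta(x,t-s)\dd s.
\]
For $s\le T$ we have $|k|+\sqrt s\,|\pp_zk|\le2e^{-z^2/(4s)}\le2e^{T-z}$. This proves \eqref{decay}, and hence $\Theta\in\mathcal S$.

Now put $z=y/\delta$. Then $\mathrm dy=\delta\dd z$ and $\rho\le\delta(1+z)$. Since $H^1(\R)\subset L^4(\R)\cap L^\infty(\R)$, \eqref{decay} implies \eqref{thin}.

Next, $\rho\,\pp_y=\min\{1+z,\delta^{-1}\}\,\pp_z$. Let $h$ be one of
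\[
\Theta,\quad\pp_x\Theta,\quad\pp_x^2\Theta,\quad\rho\,\pp_y\Theta,\quad z\,\pp_x\theta,\quad z^2\pp_z\theta.
\]
By \eqref{decay}, the $H^1(\R)$ norms in $x$ of $h$, $\pp_xh$ and $\rho\,\pp_yh$ are at most $C(1+z)^3e^{-z}$. Thus $\|h\|_X\lesssim1$.

Finally, write
\[
v\cdot\nabla\Theta=\delta\Big(\frac{v_1}{y}\,z\,\pp_x\theta+\frac{v_2}{y^2}\,z^2\pp_z\theta\Big).
\]
Both $v$ and $\pp_yv_2=-\pp_xv_1$ vanish at $y=0$, so
\[
\frac{v_1}{y}=\int_0^1(\pp_yv_1)(x,sy)\dd s,\qquad
\frac{v_2}{y^2}=\int_0^1(1-s)(\pp_y^2v_2)(x,sy)\dd s.
\]
The dilation $y\mapsto sy$ multiplies $L^4$ norms by the integrable factor $s^{-1/4}$. Hence both quotients are bounded in $W^{1,4}$ by $C\|v\|_{W^{3,4}}\lesssim1$, and \eqref{alg} completes the proof of \eqref{thetaX}.
\end{proof}

\subsection{The velocity corrector}

\begin{lemma}\label{lemK}
There are linear operators $K$ and $S$ on $L^4$, independent of $\e$ and commuting with $\pp_x$, such that
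\begin{equation}\label{Kid}
\di Kh=0,\qquad Kh|_{y=0}=0,\qquad \curl Kh=h+Sh,
\end{equation}
and
\begin{gather}
\|Kh\|_{W^{1,4}}\lesssim\|h\|_4,\qquad \|Sh\|_{W^{1,4}}\lesssim\|h\|_4+\|\pp_xh\|_4,\label{K1}\\
\|Kh\|_X+\|Sh\|_{W^{1,4}}\lesssim\|h\|_{L^1_yH^3_x}+\|\rho h\|_4.\label{K2}
\end{gather}
In addition, $K$ is bounded from $W^{1,4}$ to $W^{2,4}$.
\end{lemma}

\begin{proof}
Extend $h$ by zero to $y<0$, and let $\Phi\in W^{2,4}(\R^2)$ solve $(\Delta-1)\Phi=h$. For $y>0$ set
\[
\psi(x,y)=\Phi(x,y)-3\Phi(x,-y)+2\Phi(x,-2y),\qquad Kh=\nabla^\perp\psi.
\]
Since $1-3+2=0$ and $1+3-4=0$, both $\psi$ and $\pp_y\psi$ vanish at $y=0$. In the lower half-plane $\pp_y^2\Phi=\Phi-\pp_x^2\Phi$. Therefore $\Delta\psi=h+Sh$, where
\[
Sh=\Phi(x,y)-3\Phi(x,-y)+(8\Phi-6\pp_x^2\Phi)(x,-2y).
\]
This proves \eqref{Kid}. No normal derivative appears in $Sh$, so \eqref{K1} follows from the bounds $\|\pp_x^j\Phi\|_{W^{2,4}(\R^2)}\lesssim\|\pp_x^jh\|_4$, $j=0,1$. If $h\in W^{1,4}$, then \eqref{K1} bounds $\pp_xKh$ and $\curl Kh$ in $W^{1,4}$, and \eqref{divcurl} bounds $Kh$ in $W^{2,4}$.

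To prove \eqref{K2}, take the Fourier transform in $x$. With $\lambda=(1+\xi^2)^{1/2}$,
\[
\widehat\Phi(\xi,y)=-\frac1{2\lambda}\int_0^\infty e^{-\lambda|y-y'|}\,\widehat h(\xi,y')\dd y'.
\]
Since $\lambda\ge\max\{1,|\xi|\}$, Minkowski's inequality gives
\[
\|(\Phi,\nabla\Phi)(\cdot,y)\|_{H^3(\R)}\lesssim\int_0^\infty e^{-|y-y'|}\|h(\cdot,y')\|_{H^3(\R)}\dd y'.
\]
By Young's convolution inequality in $y$, the functions $\Phi,\pp_x\Phi,\pp_x^2\Phi$ are bounded in $W^{1,4}(\R^2)$ and in $W^{1,\infty}(\R^2)$ by $C\|h\|_{L^1_yH^3_x}$. This controls everything on the left of \eqref{K2} except $\|\rho\,\pp_yKh\|_4$. By \eqref{divcurl} and \eqref{Kid}, that term is at most $C(\|\pp_xKh\|_4+\|Sh\|_4+\|\rho h\|_4)$.
\end{proof}

\subsection{The error equations}

Let $\kappa=\zeta+\e$ and $c=2\zeta/\kappa\in(0,2)$. Define
\[
U=u-v,\qquad R=w-m,\qquad W=R-\Theta,\qquad g=U-cKR.
\]
Thus $w$ is approximated by $m+\Theta$, and $u$ by $v+cKR$. By Lemmas \ref{lemtheta} and \ref{lemK}, $W\in\mathcal S$ and $g\in\mathcal M_4$. Both vanish at $t=0$ and at $y=0$, and $\di g=0$. Furthermore,
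\begin{equation}\label{UG}
U=g+cKW+cK\Theta,\qquad G:=\curl U-cR=\curl g+cSR.
\end{equation}
Subtract \eqref{limit} from \eqref{visc} and set $P=p-p^0$. Since $4\zeta-2\zeta c=2c\e$, we obtain
\begin{align*}
\pp_tU-\kappa\Delta U+\nabla P+2\zeta\nabla^\perp R&=\e\Delta v-u\cdot\nabla U-U\cdot\nabla v,\\
\pp_tR+u\cdot\nabla R-\e\Delta R&=2\zeta G-U\cdot\nabla m+\e(\Delta m-2cR).
\end{align*}
By \eqref{divcurl} and \eqref{Kid}, $\kappa\Delta(cKR)=2\zeta\nabla^\perp(R+SR)$. By \eqref{layer}, $\pp_t\Theta=\e\pp_y^2\Theta$. Hence
\begin{align}
\pp_tg-\kappa\Delta g+\nabla P&=F-cK\pp_tW,\label{eqg}\\
\pp_tW+u\cdot\nabla W-\e\Delta W&=f,\label{eqW}
\end{align}
with the source terms
\begin{align*}
F&=\e\Delta v-u\cdot\nabla U-U\cdot\nabla v+2\zeta\nabla^\perp SR-cK\pp_t\Theta,\\
f&=2\zeta G-U\cdot\nabla(m+\Theta)-v\cdot\nabla\Theta+\e(\Delta m+\pp_x^2\Theta-2cR).
\end{align*}

\section{Justification of the vanishing angular viscosity limit}\label{sec4}

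We measure the error by $E$ and $M$, and the drift by $A$:
\begin{gather*}
E=\delta+\|W\|_X+\|g\|_{W^{1,4}},\qquad M=E+\|g\|_{W^{2,4}},\\
A=1+\|u\|_{W^{1,\infty}}+\|\pp_xu_2/\rho\|_\infty.
\end{gather*}
For each fixed $\e$ we have $E\in L^\infty(0,T)$ and $M\in L^4(0,T)$. The goal is $E\lesssim\delta$. By \eqref{hardy},
\begin{equation}\label{drift}
|u_2|\lesssim A\rho,\qquad\text{and hence}\qquad\|u\cdot\nabla h\|_4\lesssim A\|h\|_X.
\end{equation}

\subsection{Estimates of the source terms}

\begin{lemma}\label{lemU}
We have
\begin{gather}
\|SR\|_{W^{1,4}}+\|U\|_X+\|G\|_4+\|U_2/\rho\|_4\lesssim E,\label{low}\\
\|\pp_xU\|_X+\|G\|_X+\|U_2/\rho\|_X\lesssim M,\label{high}\\
A\lesssim1+\delta^{-1/2}M.\label{Abound}
\end{gather}
\end{lemma}

\begin{proof}
Apply \eqref{K1} to $W$ and its first inequality to $\pp_xW$. Apply \eqref{K2} and \eqref{thin} to $\Theta$ and $\pp_x\Theta$. Together these give
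\[
\|SR\|_{W^{1,4}}+\|KR\|_X+\|\pp_xKR\|_X\lesssim E.
\]
The bounds for $U$, $\pp_xU$ and $G$ now follow from \eqref{UG} and \eqref{alg}.

Since $\pp_yU_2=-\pp_xU_1$,
\begin{equation}\label{U2}
\|U_2\|_{W^{1,4}}\lesssim\|U\|_X\lesssim E,\qquad
\|U_2\|_{W^{1,\infty}}+\|\pp_xU_2\|_{W^{1,4}}\lesssim\|U\|_X+\|\pp_xU\|_X\lesssim M.
\end{equation}
The bounds for $U_2/\rho$ follow from \eqref{hardy}, applied to $U_2$ and $\pp_xU_2$, and from the identity $\rho\,\pp_y(U_2/\rho)=\pp_yU_2-\rho'U_2/\rho$, in which $0\le\rho'\le1$.

Finally, $\curl U=G+cW+c\Theta$, so \eqref{divcurl} gives $\|U\|_{W^{1,\infty}}\lesssim1+M$. By \eqref{morrey} and \eqref{U2}, $\|\pp_xU_2/\rho\|_\infty\lesssim\delta^{-1/2}M$. By \eqref{hardy}, the contribution of $v$ to $A$ is at most $C\|v\|_{W^{2,\infty}}\lesssim1$.
\end{proof}

\begin{lemma}\label{lemsource}
The source terms satisfy
\[
\|F\|_4\lesssim AE,\qquad \|f\|_4\lesssim E,\qquad \|f\|_X\lesssim M.
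\]
\end{lemma}

\begin{proof}
The first and last terms of $F$ are $O(\delta)$ in $L^4$, by (H2), \eqref{K2} and \eqref{thin}. The other three are $O(AE)$ by \eqref{drift} and \eqref{low}.

The last two terms of $f$ are $O(E)$ in $X$, by (H2) and \eqref{thetaX}. The first two equal
\[
2\zeta G-U\cdot\nabla m-U_1\,\pp_x\Theta-\frac{U_2}{\rho}\,\rho\,\pp_y\Theta.
\]
The coefficients $\nabla m$, $\pp_x\Theta$ and $\rho\,\pp_y\Theta$ are bounded in $X$, and in particular in $L^\infty$. So this expression is $O(E)$ in $L^4$ by \eqref{low}, and $O(M)$ in $X$ by \eqref{alg}, \eqref{low} and \eqref{high}.
\end{proof}

\subsection{Estimates for the error terms}

Set
\[
Y(t)=\delta^4+\int_0^tA^4E^4\dd s.
\]
By \eqref{Abound}, $Y$ is finite and absolutely continuous on $[0,T]$.

\begin{lemma}\label{lemg}
We have $\displaystyle\|g(t)\|_{W^{1,4}}^4+\int_0^tM^4\dd s\lesssim Y(t)$.
\end{lemma}

\begin{proof}
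Regard \eqref{eqW} as a heat equation with diffusivity $\e$. The constant in \eqref{MR1} does not depend on the diffusivity, so Lemma \ref{lemsource} and \eqref{drift} give
\[
\int_0^t\|\pp_tW\|_4^4\dd s\lesssim\int_0^t\|f-u\cdot\nabla W\|_4^4\dd s\lesssim Y(t).
\]
Now apply \eqref{MR2} to \eqref{eqg}, where $\kappa\ge\zeta$. By \eqref{K1} and Lemma \ref{lemsource},
\[
\|g(t)\|_{W^{1,4}}^4+\int_0^t\|g\|_{W^{2,4}}^4\dd s
\lesssim\int_0^t\big(\|F\|_4^4+\|\pp_tW\|_4^4\big)\dd s\lesssim Y(t).
\]
Since $A\ge1$, we also have $\int_0^tE^4\dd s\le Y(t)$.
\end{proof}

\begin{lemma}\label{lemW}
We have $\|W(t)\|_X^4\lesssim Y(t)$.
\end{lemma}

\begin{proof}
Multiply \eqref{eqW} by $|W|^{r-2}W$, where $4\le r<\infty$. The transport term integrates to zero and the diffusion term has a good sign, so
\[
\|W(t)\|_r\le\int_0^t\|f\|_r\dd s\le\int_0^t\|f\|_X\dd s.
\]
Taking $r=4$ and letting $r\to\infty$, we obtain from Lemmas \ref{lemsource} and \ref{lemg} that
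\begin{equation}\label{maxp}
\|W(t)\|_4^4+\|W(t)\|_\infty^4\lesssim\int_0^tM^4\dd s\lesssim Y(t).
\end{equation}

We treat the two derivatives together. Let $(\pp,\sigma)$ be $(\pp_x,1)$ or $(\pp_y,\rho)$, and put
\[
\eta=\pp W,\qquad b=\sigma\eta,\qquad D=\delta\sigma|\nabla\eta|.
\]
In both cases $\sigma\ge\delta$ and $0\le\sigma'\le1$. Since $u,W\in\mathcal S$, every term of \eqref{eqW} lies in $L^2_TH^1$. We may therefore differentiate the equation once and take its trace at $y=0$. Apply $\pp$, multiply by $\sigma^4\eta^3$ and integrate by parts:
\[
\frac14\frac{\mathrm d}{\mathrm dt}\|b\|_4^4+3\int b^2D^2=I_1+I_2+I_3,
\]
where
\begin{gather*}
I_1=\int b^3\big(\sigma\,\pp f-\sigma\,\pp u\cdot\nabla W+\sigma'u_2\eta\big),\\
I_2=-4\e\int\sigma'b^3\,\pp_y\eta,\qquad
I_3=-\e\int_{y=0}\sigma b^3\,\pp_y\eta\dd x.
\end{gather*}
We have $|\nabla u|\lesssim A$ and $|u_2|+|\pp_xu_2|\lesssim A\rho$. So in both cases
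\[
|\sigma\,\pp u\cdot\nabla W|+|\sigma'u_2\eta|\lesssim A\big(|\pp_xW|+\rho|\pp_yW|\big),
\]
and therefore $I_1\lesssim\|f\|_X^4+AE^4$. Since $\e\le\delta\sigma$, we have $I_2\le4\int|b|^3D$.

If $\pp=\pp_x$, then $b=0$ at $y=0$, and $I_3=0$. If $\pp=\pp_y$, we use the trace of \eqref{eqW}. It reads $-\e\pp_y^2W=f$, because $u$, $\pp_tW$ and $\pp_x^2W$ vanish at $y=0$. As $\rho(0)=\delta$,
\[
I_3=\delta\int_{y=0}fb^3\dd x\le\delta\int_{y=0}(f^4+b^4)\dd x
\le4\delta\int\big(|f|^3|\pp_yf|+|b|^3|\pp_yb|\big).
\]
Here $\delta|\pp_yf|\le\rho|\pp_yf|$ and $\delta|\pp_yb|\le|b|+D$. Hence
\[
I_3\le4\|f\|_X^4+4E^4+4\int|b|^3D.
\]
The terms containing $D$ are absorbed by means of $8|b|^3D\le3b^2D^2+6b^4$. With Lemma \ref{lemsource} this leaves
\[
\frac{\mathrm d}{\mathrm dt}\|b\|_4^4\lesssim M^4+AE^4.
\]
Since $b|_{t=0}=0$, Lemma \ref{lemg} gives $\|b(t)\|_4^4\lesssim Y(t)$. Together with \eqref{maxp}, this proves the lemma.
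\end{proof}

\subsection{Convergence rate}

\begin{lemma}\label{lemsmall}
There is $\e_0\in(0,1)$, depending only on $\zeta$, $T$ and the norms in \textup{(H2)}, such that for $0<\e<\e_0$
\[
\|E\|_{L^\infty(0,T)}+\|M\|_{L^4(0,T)}\lesssim\delta.
\]
\end{lemma}

\begin{proof}
Lemmas \ref{lemg} and \ref{lemW} give
\begin{equation}\label{EY}
E(t)^4+\int_0^tM^4\dd s\lesssim Y(t).
\end{equation}
By \eqref{Abound}, it follows that $Y'=A^4E^4\lesssim(1+\delta^{-2}M^4)Y$. Gronwall's inequality and a second use of \eqref{EY} yield
\[
Y(t)\le\delta^4\exp\big(C_0+C_0\,\delta^{-2}Y(t)\big)\qquad(0\le t\le T),
\]
with $C_0>0$ independent of $\e$. Let $\e_0=e^{-2C_0}$ and $\e=\delta^2<\e_0$. The last inequality then excludes the value $Y(t)=\delta^2$. Since $Y$ is continuous and $Y(0)=\delta^4<\delta^2$, we have $Y<\delta^2$ on $[0,T]$. Consequently $Y\le e^{2C_0}\delta^4$, and \eqref{EY} finishes the proof.
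\end{proof}

For the remaining values of $\e$ the system is uniformly parabolic, and the usual two-dimensional argument applies.

\begin{lemma}\label{lemlarge}
For $\e_0\le\e\le1$ we have $\|(u,w)\|_{L^\infty_TL^\infty}\lesssim1$.
\end{lemma}

\begin{proof}
Write $a=(u,w)$. The energy identity
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|a\|_2^2+\e\|\nabla a\|_2^2+\zeta\|\curl u-2w\|_2^2=0
\]
and \eqref{GN} give $\int_0^T\|u\|_4^4\dd t\lesssim1$. For $q=2,4$, H\"older's inequality and \eqref{GN} give
\[
\|u\cdot\nabla a\|_q\lesssim\|u\|_4\,\|a\|_{W^{1,q}}^{1/2}\|a\|_{W^{2,q}}^{1/2}.
\]
The data $u_0,w_0$ lie in $H^5$ and vanish at $y=0$. Apply \eqref{MR2} to $u-u_0$ and $w-w_0$, and absorb the $W^{2,q}$ norm by Young's inequality:
\[
\|a(t)\|_{W^{1,q}}^q\lesssim1+\int_0^t\big(1+\|u\|_4^{2q}\big)\|a\|_{W^{1,q}}^q\dd s.
\]
Gronwall's inequality with $q=2$ bounds $a$ in $L^\infty_TH^1\subset L^\infty_TL^4$. With $q=4$ it then bounds $a$ in $L^\infty_TW^{1,4}\subset L^\infty_TL^\infty$.
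\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

If $\e<\e_0$, then \eqref{low} and Lemma \ref{lemsmall} give
\[
\|u-v\|_\infty+\|w-m-\Theta\|_\infty\le\|U\|_X+\|W\|_X\lesssim E\lesssim\e^{1/2}.
\]
If $\e_0\le\e\le1$, then by Lemma \ref{lemlarge}, (H2) and \eqref{thetaX} the left side is at most $C\le C\e_0^{-1/2}\e^{1/2}$. \qed

\begin{remark}
The exponent $1/2$ for the velocity cannot be improved when $m|_{y=0}\not\equiv0$. Indeed, choose $z_0>0$ such that $\Gamma(x,t)=\int_0^{z_0}\theta\dd z$ is not identically zero. By \eqref{high}, the function $\pp_yU_1+c\Theta=\pp_xU_2-G-cW$ is $O(M)$ in $L^\infty$. Integration over $0<y<\delta z_0$ gives
\[
|U_1(x,\delta z_0,t)+c\,\delta\,\Gamma(x,t)|\lesssim\delta z_0M(t).
\]
As $\e\to0$ we have $c\to2$ and $\|M\|_{L^4(0,T)}\to0$. Hence $\liminf_{\e\to0}\e^{-1/2}\|u-v\|_{L^\infty_TL^\infty}>0$.
\end{remark}

\subsection{Proof of Theorem \ref{thm2}}

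Theorem \ref{thm1} and \eqref{decay} give $|u-v|+|w-m|\lesssim\sqrt\e+e^{-y/\sqrt\e}$, which tends to zero uniformly for $y>d(\e)$. Theorem \ref{thm1} also shows that $\|(u-v,w-m)\|_{L^\infty_TL^\infty}$ converges to $\sup|\theta|$. By \eqref{layer}, this number is positive exactly when $m|_{y=0}\not\equiv0$. \qed

\end{document}
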